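\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}\newcommand{\Sp}{\mathbb S^2}\newcommand{\I}{\mathbb I}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\far}{\mathrm{far}}\newcommand{\near}{\mathrm{near}}

\begin{document}
\title[Channeling effect for attracting crystals]
{Channeling effect for three-dimensional crystals with attracting long-range interactions}
\author{Claude}
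\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a classical particle in a three-dimensional crystal whose nuclei attract it by a power law $-r^{-s}$, $s>0$, in the limit of high energy or of low density. We prove that a fraction of the energy shell, bounded below uniformly in the limit, consists of quasi-periodic orbits which wind forever around one row of nuclei. As a first consequence, Knauf's theorem on ergodicity and diffusion in planar Coulombic crystals fails in dimension three, for every periodic arrangement of attracting nuclei. As a second one, every kinetic limit of the corresponding periodic Lorentz gas contains a freely streaming part, so that neither the linear Boltzmann equation without cutoff nor the linear Landau equation can hold.
\end{abstract}
\maketitle
\tableofcontents

\noindent{\sl Keywords:} periodic Lorentz gas, long-range interactions, channeling, KAM tori, dyadic decomposition.

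\noindent{\sl AMS Subject Classification (2020):} 82C40, 37J40, 70H08, 35Q20.

\section{Introduction}

This paper deals with a fast particle moving through a fixed crystal whose nuclei attract it from far away. The model goes back to Lorentz, and \cite{MS2} describes its history. With the energy normalized, the equations of motion are
\begin{equation}\label{newton}
\dot x=v,\qquad \dot v=-\nabla V_\e(x),\qquad \tfrac12|v|^2+V_\e(x)=\tfrac12,\qquad x\in\R^3 .
\end{equation}
The small parameter $\e$ is the distance from a nucleus at which the deflection is of order one. The nuclei occupy a set $\cP\ni0$ which is a finite union of translates of a lattice $\cL$ of covolume one. We write $d(x)=\dist(x,\cP)$, fix $s>0$, and make the following hypothesis.

\medskip
{\bf Assumption A}
\begin{itemize}
\item $V_\e$ is $\cL$-periodic and smooth on $\{d>\e\}$, where for every multi-index $\alpha$
\begin{equation}\label{A1}
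|\partial^\alpha V_\e|\le C_\alpha\,\e^s d^{-s-|\alpha|}.
\end{equation}
\item There are real charges $Z_p$, $p\in\cP$, with $Z_0=1$, such that
\begin{equation}\label{A2}
(\rho/\e)^sV_\e(p+\rho x)\to-Z_p|x|^{-s}\qquad\text{as }\rho\to0,\ \e/\rho\to0,
\end{equation}
locally uniformly on $\R^3\setminus\{0\}$.
\item For some primitive $u_0\in\cL$, the set $\cP'=\cP\cap\{tu_0:t\in\Q\cap[0,1)\}$ satisfies
\[
\text{(a)}\ \ \cP'=\{0\},\qquad\text{or}\qquad\text{(b)}\ \ s=1\ \text{ and }\ \textstyle\sum_{p\in\cP'}Z_p>0 .
\]
\end{itemize}

Condition (a) holds if $\cP=\cL$, and for the rock-salt and diamond structures. Condition (b) holds for any positions if $s=1$ and all nuclei attract. We have two families of examples in mind.

In the \emph{high-energy limit}, $V_\e=\e^s\mathcal V$ for a fixed periodic $\mathcal V$, smooth off $\cP$, with
\begin{equation}\label{ex1}
\partial^\alpha\big(\mathcal V(x)+Z_p|x-p|^{-s}\big)=o(|x-p|^{-s-|\alpha|})\qquad(x\to p\in\cP)
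\end{equation}
for all $\alpha$. Then \eqref{newton} is the motion in $\mathcal V$ at energy $E=\e^{-s}/2$, up to a change of the time unit. The periodic Coulomb potential and sums of Yukawa potentials are of this type, with $s=1$. In the \emph{low-density limit}, $V_\e=\sum_{p\in\cP}\phi(|x-p|/\e)$, where $s>3$, $\phi^{(j)}(r)=O(r^{-s-j})$ for $r\ge1$ and $r^s\phi(r)\to-1$. The Lennard-Jones potential is of this type, with $s=6$.

For random scatterers of finite range, the low-density limit is the linear Boltzmann equation \cite{Ga,Sp,BBS}. For power laws with $s>1$ one expects the linear Boltzmann equation without cutoff, and for $s=1$ the linear Landau equation \cite{NSV}. Derivations of the equation without cutoff, for truncated or very rapidly decaying potentials, are given in \cite{DP,Ay}.

For periodic scatterers of finite range the linear Boltzmann equation fails \cite{BGW,Go}. The limit is a random flight process with memory \cite{CG,MS1,MS2}, in which almost every particle is still scattered after a finite time. That theory depends in an essential way on the compact support of the potential, see \cite[Chapter 1]{MS2}. Long-range forces deflect the particle slightly many times between two close collisions. One may therefore ask whether they erase the memory of the lattice and restore the Boltzmann equation.

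The high-energy problem points in the same direction. For smooth periodic potentials, Asch and Knauf \cite{AK} proved that most orbits are ballistic at high energy. Attracting Coulomb singularities change this completely in the plane. Knauf \cite{Kn} proved, for a large class of them, that at all high energies the flow is Anosov and ergodic and the motion is diffusive. His method rests on negative curvature of a surface. To our knowledge it has remained unknown whether the conclusion holds in the physical dimension three.

We answer both questions in the negative. The mechanism is the one that physicists call axial channeling \cite{Li}: a particle moving almost along a row of nuclei is bound to that row. There are three obstacles to turning it into a theorem.

First, the orbits bound to rows of one fixed direction carry no mass in the limit. We use instead about $\tau^3$ directions $u\in\cL$ of length $\tau\sim\e^{-2s/(s+3)}$, each of which contributes a mass of order $\tau^{-3}$.

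Second, the usual approximation of a row by a continuous string gives the transverse potential $-|y|^{1-s}$. This has no stable circular orbit if $s\ge3$, and is the degenerate Kepler problem if $s=2$. We keep the nuclei discrete and show that, for every $s>0$, the orbits whose projection is close to a \emph{square} are stable and satisfy Kolmogorov's twist condition.

Third, the force of the other rows is not absolutely summable when $s\le2$, which includes the Coulomb case. We control it for a positive proportion of the directions by a dyadic decomposition and an average over $u$.

Let $\omega=v/|v|$, and let $\Sigma_\e$ be the part of the energy shell over $\{d>\e\}/\cL$. Its Liouville measure is
\[
d\lambda_\e=(1-2V_\e(x))^{1/2}\,dx\,d\omega ,
\]
and $\lambda_\e(\Sigma_\e)\to4\pi$ by \eqref{A1}. Our first result is the following.

\begin{thm}\label{main}
Under Assumption A there are $c_*,C>0$ and, for every small $\e$, a compact invariant set $\cT_\e\subset\Sigma_\e$ with the following properties.
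\begin{enumerate}
\item For each orbit in $\cT_\e$, lifted to $\R^3$, there is a line $\Delta=p+\R u$, with $p,u\in\cL$, such that for all $t\in\R$
\[
C^{-1}\e^{\frac s{s+3}}\le\dist(x(t),\Delta)\le C\e^{\frac s{s+3}},\qquad
\Big|v(t)-\frac u{|u|}\Big|\le C\e^{\frac{3s}{2s+6}} .
\]
Modulo $\cL$, the orbit is a quasi-periodic function of its coordinate along $\Delta$.
\item For every continuous $\varphi\ge0$ on $(\R^3/\cL)\times\Sp$,
\begin{equation}\label{lower}
\liminf_{\e\to0}\int_{\cT_\e}\varphi\,d\lambda_\e\ge c_*\iint\varphi\,dx\,d\omega .
\end{equation}
\end{enumerate}
\end{thm}

\begin{col}\label{knauf}
Let $\mathcal V$ satisfy \eqref{ex1} with $s=1$, with arbitrary positions and arbitrary charges $Z_p>0$. There are $c,E_0>0$ such that, at every energy $E\ge E_0$, a set of normalized Liouville measure at least $c$ consists of orbits with $|x(t)-x(0)|\ge\sqrt E\,|t|$ for all $t$. The flow is neither ergodic nor diffusive.
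\end{col}

The second result concerns kinetic limits. Let $R_\e\to\infty$ be any macroscopic scale, and let $0\le f_0\in C_c(\R^3\times\Sp)$, $f_0\ne0$. Distribute the initial state on the lift of $\Sigma_\e$ by $R_\e^{-3}f_0(x/R_\e,\omega)\,d\lambda_\e$, and let $f_\e(t)$ be the distribution of $(x(R_\e t)/R_\e,\omega(R_\e t))$. Orbits which reach $\{d\le\e\}$ may be continued in any way, or discarded.

\begin{thm}\label{kin}
Under Assumption A, for every $t$, every vague limit point $f(t)$ of $f_\e(t)$ satisfies
\begin{equation}\label{stream}
f(t)\ge c_*f_0(x-t\omega,\omega)\,dx\,d\omega .
\end{equation}
Consequently no subsequence converges for all $t>0$ to the solution with datum $f_0$ of
\begin{equation}\label{BL}
\partial_tf+\omega\cdot\nabla_xf=\int_{\Sp}B(\omega\cdot\omega')\big(f(\omega')-f(\omega)\big)\,d\omega'+D\,\Delta_\omega f,
\end{equation}
for any $B\ge0$, $D\ge0$ with $\lambda_1:=\int B\,(1-\omega\cdot\omega')\,d\omega'+2D\in(0,\infty)$.
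\end{thm}

\begin{rmk}
The solution of \eqref{BL} means the law of the associated Markov process. Since $c_*$ does not depend on $t$, \eqref{stream} also excludes every limit process in which each particle is eventually deflected, such as those of \cite{MS1,MS2}.
\end{rmk}

\begin{rmk}
We do not estimate $c_*$, and we prove nothing about the orbits outside $\cT_\e$. In particular we do not identify the whole limit, nor show that it is unique.
\end{rmk}

We now compare with the closest earlier work. The rigorous channeling theory of Dumas, Ellison and Golse \cite{DEG} follows positively charged particles near a given crystal plane, for long but finite times. Rom-Kedar and Turaev \cite{RT} construct KAM-stable motions of repelling particles at arbitrarily high energy. Neither work gives a bound on the measure which is uniform in the limit.

Several of our ingredients are classical. Channels along long lattice vectors are used for hard spheres in \cite{BGW}. The recurrence of Section 2 is Newton's polygonal construction of orbits, and stabilization by discrete kicks is familiar from accelerator optics \cite{CS}. Discarding a few resonant directions in Fourier space is the idea behind velocity averaging \cite{GLPS}.

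Section 2 constructs the invariant tori for one row. Section 3 selects the good rows and bounds the field of the remaining nuclei. Section 4 compares the true return map with the model, and Section 5 proves the results above. A normal form is recalled in the appendix.

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\hat u=u/|u|$ and $\T^2=(\R/2\pi\Z)^2$, and $\cL^*$ is the dual lattice. We fix an integer $n\ge1$ such that $\cP\cap\Q\cL\subset n^{-1}\cL$. For $0\le j<n$ we put $Z_j=Z_{ju_0/n}$ if $ju_0/n\in\cP$, and $Z_j=0$ otherwise. Finally $\I=[-\frac1{2n},1-\frac1{2n}]$.

\section{Invariant tori for the kicked model}

Seen along a long row, the transverse motion is free except for a kick at each nucleus. Let $U$ be the radial function on $\R^2\setminus\{0\}$ with $\nabla U(Y)=|Y|^{-s-1}Y$. The \emph{kicked model} is the system $\dot Y=P$ in which $P\in\R^2$ is constant, except for a jump $-Z_j\nabla U(Y)$ at the times $j/n+\Z$. Let $\cM$ be its evolution map over $\I$.

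\begin{thm}\label{model}
There are a compact set $\cD\subset\R^4$ whose model trajectories avoid $Y=0$ during $\I$, an integer $m$, and $\varkappa_0,c_0>0$, with the following property. Let $F$ be a smooth map on $\cD$ which preserves $\oint P\cdot dY$ on loops and satisfies $\|F-\cM\|_{C^m(\cD)}\le\varkappa_0$. Then there is a compact set $\mathcal S\subset\cD$ with $F(\mathcal S)=\mathcal S$ and $|\mathcal S|\ge c_0$, all of whose orbits are quasi-periodic.
\end{thm}

We use the KAM theorem for maps in the following form; see \cite{La,Sh}, and \cite{Po} for flows.

\medskip\noindent{\bf KAM theorem.} {\it Let $B\subset\R^2$ be a closed disc. Let $h$ be analytic near $B$, with $\nabla h$ injective and $\det\nabla^2h\neq0$ on $B$, and put
\begin{equation}\label{T}
T(\phi,J)=(\phi+\nabla h(J),J).
\end{equation}
There are $m$ and $\varkappa>0$ such that every smooth exact symplectic map within $C^m$-distance $\varkappa$ of $T$ on $\T^2\times B$ has a compact invariant set of measure at least $\frac12|\T^2\times B|$. This set is a union of tori on which the map is conjugate to a translation.}

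\begin{lem}\label{iter}
There are $B,h$ as above, a sequence of integers $N\to\infty$, and embeddings $\Phi_N$ of a neighbourhood of $\T^2\times B$ into $\R^4$, symplectic up to a constant factor, such that $\Phi_N^{-1}\cM^N\Phi_N\to T$ in every $C^m$. The model trajectories starting in $\Phi_N(\T^2\times B)$ avoid $Y=0$ during $N+1$ periods.
\end{lem}

\noindent{\bf Proof:} Steps 1--3 treat case (a), and Step 4 treats case (b).

\medskip\noindent{\bf Step 1: Orbits close to a square.}
The positions $Y_j$ at integer times satisfy
\begin{equation}\label{rec}
Y_{j+1}+Y_{j-1}=(2-|Y_j|^{-s-1})Y_j .
\end{equation}
A free drift conjugates $\cM$ to $(Y_0,Y_0-Y_{-1})\mapsto(Y_1,Y_1-Y_0)$. This map commutes with rotations and conserves $L=Y_j\wedge Y_{j+1}$. Put $a_0=2^{-2/(s+1)}$ and
\[
|Y_j|^2=a_0e^{X_j},\qquad Y_j\cdot Y_{j+1}=a_0W_j,\qquad L=a_0\ell .
\]
The values $X_j=W_j=0$, $\ell=1$ describe squares centred at the origin, and we work near them. Lagrange's identity and the scalar product of \eqref{rec} with $Y_j$ give
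\[
X_j+X_{j+1}=\log(W_j^2+\ell^2),\qquad W_j+W_{j-1}=2e^{X_j}\big(1-e^{-(s+1)X_j/2}\big).
\]
Solve the second relation as $X_j=g(W_j+W_{j-1})$, where $g$ is analytic, $g(0)=0$ and $g'(0)=1/(s+1)$. Then $(W_{-1},W_0)$ are local coordinates on each level of $L$ modulo rotations, and
\begin{equation}\label{W}
g(W_{j+1}+W_j)+g(W_j+W_{j-1})=\psi(W_j),\qquad\psi(W)=\log(W^2+\ell^2).
\end{equation}
The angle from $Y_j$ to $Y_{j+1}$ is $\operatorname{arccot}(W_j/\ell)$.

A constant $W_j=w$ solves \eqref{W} if $2g(2w)=\log(w^2+\ell^2)$. This defines $\ell(w)$, with $\ell(0)=1$ and $\ell'(0)\ne0$. Write $g_i=g^{(i)}(2w)$ and $\psi_i=\psi^{(i)}(w)$. The multipliers $e^{\pm i\mu_0}$ of this fixed point satisfy
\begin{equation}\label{mu}
2+2\cos\mu_0=\psi_1/g_1=2(s+1)w+O(w^2).
\end{equation}
For small $w>0$ the fixed point is therefore elliptic, and its multipliers are close to $-1$ but different from it. They are not roots of unity of order at most four, so Proposition \ref{nf} applies. We obtain symplectic coordinates $(\varphi,L,\zeta)$, with $\zeta=\sqrt{2I}e^{i\vartheta}$, and a function $\mathfrak h(L,I)$, in which the map is
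\begin{equation}\label{NF}
\varphi\mapsto\varphi+\Theta+O(|\zeta|^5),\qquad \zeta\mapsto\zeta e^{i\mu}+O(|\zeta|^4),\qquad(\Theta,\mu)=\nabla\mathfrak h(L,I).
\end{equation}

\medskip\noindent{\bf Step 2: The twist condition.}
We show that $\det\nabla^2\mathfrak h(L,0)\ne0$ for small $w>0$. Regard $W_0$ as a function $W(\vartheta)$ at fixed $(L,I)$. Its linear part in $\zeta$ is not zero, since otherwise that of $W_{-1}$ would vanish too. After a shift of $\vartheta$,
\[
W=w+A\cos\vartheta+A^2(w_0+w_2\cos2\vartheta+w_2'\sin2\vartheta)+A^3W^{(3)}+O(A^4).
\]
Here $A^2=c(L)I+O(I^2)$ with $c(L)>0$, and $W^{(3)}$ contains only third harmonics. By \eqref{NF}, equation \eqref{W} holds up to $O(A^4)$ with $W_j=W(\vartheta+j\mu)$.

Put $\kappa=2\cos(\mu/2)$. The operator $f\mapsto f(\cdot+\mu/2)+f(\cdot-\mu/2)$ multiplies the harmonics $0,1,2$ by $2$, $\kappa$, $2\cos\mu$. The left side of \eqref{W} is obtained by applying to $W$ this operator, then $g$, then this operator again. The harmonics $0$ and $2$ at order $A^2$ give
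\begin{align*}
(4g_1-\psi_1)\,w_0&=\tfrac14\psi_2-\tfrac12g_2\kappa^2,\\
(4g_1\cos^2\mu-\psi_1)\,w_2&=\tfrac14\psi_2-\tfrac12g_2\kappa^2\cos\mu ,
\end{align*}
and $w_2'=0$, with $\mu$ and $\kappa$ evaluated at $A=0$. The first harmonic gives
\[
g_1\kappa^2=\psi_1+A^2\Big[\psi_2\big(w_0+\tfrac12w_2\big)+\tfrac18\psi_3-g_2\kappa^2(2w_0+w_2\cos\mu)-\tfrac18g_3\kappa^4\Big]+O(A^3).
\]
The polar angle of $Y_0$ differs from $\varphi$ by a function of $(L,\zeta)$. Hence $\Theta$ is the mean over $\vartheta$ of $\gamma(W)=\operatorname{arccot}(W/\ell)$, up to $O(A^4)$:
\[
\Theta=\gamma(w)+A^2\big(\gamma'(w)w_0+\tfrac14\gamma''(w)\big)+O(A^3).
\]
Now let $w\to0$ in these coefficients. We have $\kappa,\psi_1,\psi_3,\gamma''\to0$, $\cos\mu,\gamma'\to-1$, $\psi_2\to2$ and $g_1\to1/(s+1)$. Thus $w_0,w_2\to(s+1)/8$. Together with \eqref{mu}, this yields
\[
\det\frac{\partial(\Theta,\kappa^2)}{\partial(w,A^2)}\bigg|_{A=0}\longrightarrow
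\det\begin{pmatrix}-1&-\frac18(s+1)\\[2pt] 2(s+1)&\frac38(s+1)^2\end{pmatrix}=-\frac{(s+1)^2}8\ne0 .
\]
Since $\kappa^2=2+2\cos\mu$, and $(L,I)\mapsto(w,A^2)$ has an invertible differential at $I=0$, the claim follows. We fix such a $w$ and call $L_0$ the corresponding value of $L$.

\medskip\noindent{\bf Step 3: Rescaling.}
Put $\Omega=\nabla\mathfrak h(L_0,0)$ and $\mathsf H=\nabla^2\mathfrak h(L_0,0)$. Define $\Phi_N$ by
\[
\phi=(\varphi,\vartheta),\qquad(L,I)=(L_0,0)+J/N,
\]
for $J$ near the disc $B$ of centre $(0,2)$ and radius $1$. By \eqref{NF}, in these coordinates $\cM=T_N+O(N^{-3/2})$ in every $C^m$, where
\[
T_N(\phi,J)=(\phi+\Omega+\mathsf HJ/N,\,J).
\]
The affine maps $T_N^j$, $|j|\le N$, have bounded differentials. So $T_N^{-N}\cM^N$ is a product of $N$ maps of the form $\mathrm{id}+O(N^{-3/2})$, and it equals $\mathrm{id}+O(N^{-1/2})$. Choose $N\to\infty$ such that $N\Omega\to0$ in $\T^2$. Then $\cM^N\to T$, with $h(J)=\frac12\mathsf HJ\cdot J$. Each segment of the trajectories is close to a side of a square, and so avoids the origin.

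\medskip\noindent{\bf Step 4: Coulomb rows with several nuclei.}
In case (b) put $\bar Z=\sum_jZ_j>0$ and $Y=NY'$. Let $\mathsf X$ be the vector field of the Hamiltonian $\frac12|P|^2+\bar Z\log|Y'|$. On compact subsets of $\{Y'\ne0\}$ we have $\cM=\mathrm{id}+N^{-1}\mathsf X+O(N^{-2})$ in every $C^m$. Hence $\cM^N$ converges to the time-one map of $\mathsf X$. In action-angle variables on the noncircular orbits of positive angular momentum, this map has the form \eqref{T}.

By scaling, $h(\lambda J)=h(J)+\bar Z\log\lambda$, so that $\nabla^2h(J)J=-\nabla h(J)\ne0$. If $\det\nabla^2h$ vanished identically, the range of $\nabla^2h$ would be spanned by $\nabla h$, and the direction of $\nabla h$ would be constant. The angle between pericentre and apocentre would then be the same for all orbits. But this angle tends to $\pi/\sqrt2$ near circular orbits, and to $\pi/2$ as the energy tends to infinity at fixed angular momentum \cite[\S8D]{Ar}. So a small disc $B$ with the required properties exists.\hfill$\blacksquare$

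\medskip\noindent{\bf Proof of Theorem \ref{model}:}
Take $m,\varkappa$ from the KAM theorem. Fix $N$ such that $\Phi_N^{-1}\cM^N\Phi_N$ is within $\varkappa/2$ of $T$. Let $\cD$ be a small compact neighbourhood of $\bigcup_{0\le j\le N}\cM^j\Phi_N(\T^2\times B)$. If $\varkappa_0$ is small, the first $N$ iterates of $F$ send $\Phi_N(\T^2\times B)$ into $\cD$, and $\Phi_N^{-1}F^N\Phi_N$ is within $\varkappa$ of $T$.

This map is exact symplectic. Indeed it is homotopic to the identity, and $\Phi_N^*(P\cdot dY)$ differs from a nonzero multiple of $J\cdot d\phi$ by a closed form. If $\mathcal S'$ is its KAM set, then $\mathcal S=\bigcup_{0\le j<N}F^j\Phi_N(\mathcal S')$ has the required properties.\hfill$\blacksquare$

\section{Upper bound on the far field}

In this section $b$ is a small parameter and $\tau=b^{-2}$. The rows parallel to a primitive vector of length about $\tau$ are typically at distance about $b$ from each other. Fix $\chi\in C_c^\infty(\{|x|<2\})$, equal to $1$ on the unit ball. For $\eta>0$ and $\e<\eta b$, we split the potential as
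\begin{equation}\label{split}
V^{\near}=V_\e\sum_{p\in\cP}\chi\Big(\frac{x-p}{\eta b}\Big),\qquad
V^{\far}=V_\e-V^{\near}=\sum_{k\in\cL^*}\widehat V(k)e^{2\pi ik\cdot x}.
\end{equation}
We set $V^\far=0$ on $\{d\le\e\}$, so that it is smooth on $\R^3$.

\begin{thm}\label{good}
There are $c_1,\eta>0$ and, for small $b$, sets $\cG_b$ of primitive vectors $u\in u_0+n\cL$ with $\tau<|u|<2\tau$, such that the following holds.
\begin{enumerate}
\item For every open set $\mathcal O\subset\{1<|a|<2\}$,
\[
\liminf_{b\to0}\tau^{-3}\#(\cG_b\cap\tau\mathcal O)\ge c_1|\mathcal O| .
\]
\item If $u\in\cG_b$, every nonzero $k\in\cL^*$ with $k\cdot u=0$ satisfies $|k|\ge\eta/b$. Every point of $\cP\setminus n^{-1}\Z u$ is at distance at least $4\eta b$ from $\R u$.
\item If $u\in\cG_b$, $\e<\eta b$ and $l\ge1$, then
\begin{equation}\label{farbound}
\sum_{j\in\Z}\langle j\rangle^{-2}\Big(\sum_{k\cdot u=j}(b|k|)^l|\widehat V(k)|\Big)^2\le C_l\,\e^{2s}b^{6-2s}.
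\end{equation}
\end{enumerate}
\end{thm}

The square in \eqref{farbound} cannot simply be averaged over $u$: for $s=1$ this would produce the Coulomb logarithm. We average a lower power instead. Put $\sigma=\min(s,1)$, fix $q$ with $1<q<3/(3-\sigma)$, and set $\beta=q(2-\sigma)$. Then
\[
q<2,\qquad1<\beta<2,\qquad\beta+q<3 .
\]
Define
\[
\Lambda(\xi)=\xi^{-\beta}\langle\xi\rangle^{-7},\qquad
S(u)=\sum_{k\in\cL^*\setminus\{0\}}\langle k\cdot u\rangle^{-q}\Lambda(b|k|).
\]
In the next two lemmas, $\mathcal B\subset\{1<|a|<2\}$ is a ball of centre $a$ and radius $r$. The constants do not depend on it. If $k\in\cL^*$ is primitive, $|k|\le r\tau$ and $j\in\Z$, then
\begin{equation}\label{plane}
\#\{u\in\cL\cap\tau\mathcal B:\ k\cdot u=j\}\le C(r\tau)^2/|k| .
\end{equation}
Indeed, $\cL\cap k^\perp$ has covolume $|k|$ and its nonzero vectors are bounded below. A reduced basis therefore spans a cell of diameter at most $C|k|\le Cr\tau$.

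\begin{lem}\label{avg}
$\displaystyle\limsup_{b\to0}\,(r\tau)^{-3}\sum_{u\in\cL\cap\tau\mathcal B}S(u)\le C_1$.
\end{lem}

\noindent{\bf Proof:} We divide the frequencies into three classes and bound their contributions to the normalized sum.

Those with $|k|>r\tau$ contribute at most $C\sum_{|k|>r\tau}(b|k|)^{-8}\le Cr^{-5}b^2$.

If $|k\cdot a|>2r|k|$, then $|k\cdot u|\ge r\tau|k|$ on $\tau\mathcal B$. As $\beta+q<3$, these frequencies contribute at most
\[
C(r\tau)^{-q}\sum_{k\ne0}|k|^{-q}\Lambda(b|k|)\le C(r\tau)^{-q}b^{q-3}=Cr^{-q}b^{3q-3}.
\]

Write each remaining frequency as $k=\nu k'$, with $\nu\ge1$ an integer and $k'$ primitive. By \eqref{plane} and $q>1$,
\[
\sum_{u\in\cL\cap\tau\mathcal B}\langle k\cdot u\rangle^{-q}\le C(r\tau)^2/|k'| .
\]
The vectors $k'$ with $K\le|k'|<2K$ lie in a slab of width $8rK$, so there are at most $C(rK^3+K^2)$ of them. Let $K$ run over the dyadic multiples of the shortest length in $\cL^*$. Since $1<\beta<2$, the contribution is at most
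\[
\frac C{r\tau}\sum_{\nu\ge1}\sum_K(rK^2+K)\Lambda(b\nu K)
\le\frac C{r\tau}\sum_{\nu\ge1}\big(r(b\nu)^{-2}+(b\nu)^{-\beta}\big)\le C+Cr^{-1}b^{2-\beta}.
\]
All terms which depend on $r$ vanish as $b\to0$.\hfill$\blacksquare$

\begin{lem}\label{irr}
Let $0<\eta<1/16$. The number of primitive $u\in\tau\mathcal B$ for which $\R u$ passes within $4\eta b$ of a point of $\cP\setminus\Q\cL$ is at most $(C_2\eta+o(1))(r\tau)^3$.
\end{lem}

\noindent{\bf Proof:} It suffices to treat one class $p+\cL$ with $p\notin\Q\cL$. The planar lattice $\cL^*\cap u^\perp$ has covolume $|u|<2\tau$. By Minkowski's theorem it contains a primitive $k$ with $|k|\le2/b$. For a vector $u$ counted in the lemma, this $k$ satisfies
\[
|k\cdot a|\le r|k|,\qquad\dist(k\cdot p,\Z)\le8\eta .
\]
By \eqref{plane}, the number of such $u$ is at most $C(r\tau)^2\sum|k|^{-1}$, the sum being over all $k$ with $0<|k|\le2/b$ and these two properties. No nonzero multiple of $p$ lies in $\cL$, so Weyl's criterion shows that $k\cdot p$ equidistributes modulo $1$. Therefore
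\[
b^2\sum|k|^{-1}\longrightarrow16\eta\int_{|\xi|\le2,\ |\xi\cdot a|\le r|\xi|}\frac{d\xi}{|\xi|}\le C\eta r ,
\]
which proves the lemma.\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{good}:}

\noindent{\bf Step 1: Choice of the directions.}
By M\"obius inversion, the primitive vectors of $u_0+n\cL$ have the density $\varrho=n^{-3}\prod(1-\mathfrak p^{-3})>0$, the product being over the primes $\mathfrak p\nmid n$. Choose $M$ with $C_1/M\le\varrho$, and define $\eta_0$ by $\Lambda(\eta_0)=M$. Then choose $\eta<\min(1/16,\eta_0/8n)$ with $C_2\eta\le\varrho$.

Let $\cG_b$ consist of the primitive $u\in u_0+n\cL$ with $\tau<|u|<2\tau$ and $S(u)\le M$ which are not of the kind counted in Lemma \ref{irr}. By the two lemmas and Chebyshev's inequality,
\[
\liminf_{b\to0}\,(r\tau)^{-3}\#(\cG_b\cap\tau\mathcal B)\ge(4\pi/3-2)\varrho .
\]
Any open set $\mathcal O$ as in (1) contains finitely many disjoint balls which fill half of its volume. This gives (1).

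If $k\cdot u=0$ and $k\ne0$, then $\Lambda(b|k|)\le M$, so $|k|\ge\eta_0/b$. For $p\in\cL\setminus\R u$, the vector $p\times u$ is such a $k$. Hence
\[
\dist(p,\R u)=|p\times u|/|u|\ge\eta_0b/2 .
\]
So the points of $n^{-1}\cL$ off the axis are at distance at least $\eta_0b/2n\ge4\eta b$ from it. Those on the axis form $n^{-1}\Z u$. This gives (2).

\medskip\noindent{\bf Step 2: Dyadic decomposition.}
Put $r_i=2^i\eta b$ and $\chi_i=\sum_p\chi((x-p)/r_i)$ for $0\le i\le i_*$. Here $r_{i_*}$ is the last radius below a quarter of the minimal distance in $\cP$. Then
\[
V^\far=\sum_{i<i_*}V_\e(\chi_{i+1}-\chi_i)+V_\e(1-\chi_{i_*}).
\]
By \eqref{A1}, the derivatives of order $N$ of the $i$-th piece have $L^1$ norm at most $C_N\e^sr_i^{3-s-N}$ on a cell. Write $\xi=b|k|$. Since $r_i/b\ge\eta$ and $\sigma\le s$, we get for $k\ne0$ and every $N>3$
\[
|\widehat V(k)|\le C\e^sb^{3-s}\sum_i(r_i/b)^{3-\sigma}\langle\xi r_i/b\rangle^{-N}\le C\e^sb^{3-s}\xi^{\sigma-3}\langle\xi\rangle^{3-N}.
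\]
The inner sum in \eqref{farbound} is thus at most $C_l\e^sb^{3-s}A_j$, where
\[
A_j=\sum_{k\ne0,\ k\cdot u=j}\xi^{\sigma-2}\langle\xi\rangle^{-10}.
\]
By (2), the points $bk$ with $k\cdot u=j$ form an $\eta$-separated subset of a plane. So the sum of $\langle\xi\rangle^{-3}$ over them is bounded, and H\"older's inequality gives $A_j^q\le C\sum_{k\ne0,\,k\cdot u=j}\Lambda(\xi)$. It follows that
\[
\sum_j\big(A_j/\langle j\rangle\big)^q\le CS(u)\le CM .
\]
Since $q<2$, this implies (3).\hfill$\blacksquare$

\section{Convergence estimate for the return map}

We now link the scale $b$ to $\e$. Let $c_s=s\int_\R(1+\zeta^2)^{-1-s/2}d\zeta$, so that
\begin{equation}\label{cs}
-\int_\R\nabla_Y(|Y|^2+\zeta^2)^{-s/2}\,d\zeta=c_s\nabla U(Y).
\end{equation}
Given a small $\delta>0$, define $b$ and, for $u\in\cG_b$, define $\rho,\theta$ by
\[
c_s\e^s=\delta^{s+1}b^{s+3},\qquad\rho^{s+1}=c_s\e^s|u|,\qquad\theta=\rho/|u| .
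\]
Then
\begin{equation}\label{scales}
\delta b\le\rho\le2\delta b,\qquad\tfrac12\delta b^3\le\theta\le2\delta b^3,\qquad c_s\e^s=\theta\rho^s .
\end{equation}
In particular $\e/\rho\to0$. In this section $C$ is independent of $\delta,\e,u$. The symbol $o(1)$ refers to $\e\to0$ at fixed $\delta$, uniformly in $u\in\cG_b$.

Near the row $\R u$ we use the coordinates
\[
x=tu+\rho Y,\qquad v=v_\parallel\hat u+\theta P,\qquad Y,P\in u^\perp\simeq\R^2,
\]
and we take $t$ as the new time. While $v_\parallel=(1-2V_\e-\theta^2|P|^2)^{1/2}$ is positive, \eqref{newton} reads
\[
\frac{dY}{dt}=\frac P{v_\parallel},\qquad\frac{dP}{dt}=-\frac{\nabla_YV_\e}{\theta^2v_\parallel}.
\]
This system is $1$-periodic in $t$. Its Hamiltonian is
\begin{equation}\label{K}
\theta^{-2}(1-v_\parallel)=\tfrac12|P|^2+\theta^{-2}V_\e+\mathcal R,\qquad
\mathcal R=\theta^{-2}\Psi(2V_\e+\theta^2|P|^2),
\end{equation}
where $\Psi(y)=1-\sqrt{1-y}-y/2=O(y^2)$.

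Fix an annulus $\mathcal A=\{R^{-1}\le|Y|\le R\}$ whose interior contains the model trajectories issued from $\cD$ during $\I$. We assume $4R\delta\le\eta$, so that $\rho|Y|\le\eta b/2$ on $\mathcal A$.

\begin{thm}\label{ret}
There is $\delta>0$ such that the following holds for small $\e$ and all $u\in\cG_b$. There is a smooth function $G_0(Y)$ such that, in the coordinates $(Y,P+\nabla G_0(Y))$, the evolution map $F$ of \eqref{K} over $\I$ is defined on $\cD$ and satisfies the hypotheses of Theorem \ref{model}. Along the corresponding orbits, $Y\in\mathcal A$ and $|v-\hat u|\le C\theta^{1/2}$.
\end{thm}

The force $\theta^{-2}\nabla_YV_\e$ is not bounded as $\e\to0$. What converges is its primitive in $t$, in $L^2(\I)$, and a shift of the momentum shows that this is enough.

\medskip\noindent{\bf Proof of Theorem \ref{ret}:}
Here $\nabla=\nabla_Y$, and $\|\cdot\|$ is the norm of $C^{m+1}(\mathcal A)$.

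\medskip\noindent{\bf Step 1: The far field.}
Write $\theta^{-2}V^\far=\bar V(Y)+\partial_tG(Y,t)$, where
\[
\bar V=\theta^{-2}\sum_{k\cdot u=0}\widehat V(k)e^{2\pi i\rho k\cdot Y},\qquad
G=\theta^{-2}\sum_{k\cdot u\ne0}\widehat V(k)\frac{e^{2\pi i(t\,k\cdot u+\rho k\cdot Y)}}{2\pi i\,k\cdot u}.
\]
By \eqref{scales}, $\theta^{-2}\e^sb^{3-s}\le C\delta^{s-1}$. Each derivative in $Y$ costs a factor at most $C\delta b|k|$. So \eqref{farbound} and Parseval's identity in $t$ give, for $|\alpha|\ge1$ and all $Y\in\R^2$,
\[
|\partial^\alpha\bar V(Y)|+\|\partial_Y^\alpha G(Y,\cdot)\|_{L^2(\I)}\le C_\alpha\delta^s .
\]
By the Sobolev embedding in $Y$,
\begin{equation}\label{G2}
\|\nabla\bar V\|+\Big(\int_\I\|\nabla G\|^2dt\Big)^{1/2}\le C\delta^s .
\end{equation}
Next, \eqref{A1} and \eqref{scales} give the pointwise bound
\begin{equation}\label{Vfar}
\|V^\far(t)\|+\|\nabla V^\far(t)\|\le C\e^sb^{-s}\le C\delta^s\theta ,
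\end{equation}
and hence $\|\partial_t\nabla G\|\le C/\theta$. A $1$-periodic function of mean zero satisfies $\sup|f|^2\le2\|f\|_{L^2}\|f'\|_{L^2}$. Therefore
\begin{equation}\label{Ginf}
\sup_t\|\nabla G\|\le C\theta^{-1/2}.
\end{equation}

\medskip\noindent{\bf Step 2: The near field.}
By Theorem \ref{good}(2), for $Y\in\mathcal A$ and $t\in\I$ only the nuclei $ju/n\in\cP$, $0\le j<n$, contribute to $V^\near$. As $u\in u_0+n\cL$, the point $ju/n$ is congruent to $ju_0/n$ and has the charge $Z_j$. Its term is supported in $|t-j/n|\le2\eta b/|u|=o(1)$.

Put $t=j/n+\theta\zeta$, so that $x=ju/n+\rho(Y+\zeta\hat u)$. On the support of this term, \eqref{A1} and \eqref{scales} give
\begin{equation}\label{Vnear}
\|\theta^{-1}V^\near\|\le C,\qquad\|\theta^{-1}\nabla V^\near\|\le C\langle\zeta\rangle^{-s-1}.
\end{equation}
For $|\zeta|\le\eta/4\delta$ the cutoff equals one, and by \eqref{A2}
\[
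\theta^{-1}V^\near\to-c_s^{-1}Z_j(|Y|^2+\zeta^2)^{-s/2}.
\]
By \eqref{A1}, this convergence holds with all derivatives. The range $|\zeta|>\eta/4\delta$ contributes $O(\delta^s)$ to the $\zeta$-integral of the gradient, for both functions.

Define
\[
G^\near(Y,t)=\theta^{-2}\int_{-1/2n}^tV^\near\,dt',\qquad \mathsf Z(t)=\sum_{j/n<t}Z_j .
\]
Since $dt'=\theta\,d\zeta$, \eqref{cs} and \eqref{Vnear} show that $\|\nabla G^\near\|\le C$ on $\I$, and that
\begin{equation}\label{Gnear}
\|\nabla G^\near(t)-\mathsf Z(t)\nabla U\|\le C\delta^s+o(1)
\end{equation}
outside intervals of length $o(1)$ around the points $j/n$.

\medskip\noindent{\bf Step 3: Shift of the momentum.}
Let $\Gamma=G+(t+\frac1{2n})\bar V+G^\near$, so that $\partial_t\Gamma=\theta^{-2}V_\e$. In the canonical variables $(Y,Q)$, with $Q=P+\nabla\Gamma$, the Hamiltonian \eqref{K} becomes
\[
\mathcal K=\tfrac12|Q-\nabla\Gamma|^2+\mathcal R .
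\]
In the same way, in the variables $(Y,Q)$ with $Q=P+\mathsf Z(t)\nabla U$, the kicked model is the continuous flow of
\[
\mathcal K_0=\tfrac12|Q-\mathsf Z(t)\nabla U|^2 .
\]
Let $\mathcal N=\mathcal A\times\{|Q|\le R'\}$ contain the model trajectories from $\cD$ in its interior. By \eqref{G2} and \eqref{Gnear},
\[
\int_\I\|\nabla\Gamma-\mathsf Z\nabla U\|^2dt\le C\delta^{2s}+o(1).
\]
By \eqref{Vfar}, \eqref{Ginf} and \eqref{Vnear}, the argument of $\Psi$ in \eqref{K} is $O(\theta)$ in $C^{m+1}(\mathcal N)$, uniformly in $t$. Hence
\[
\int_\I\|\mathcal R\|_{C^{m+1}(\mathcal N)}dt\le C\int_\I\Big(\theta^{-2}\|V_\e\|^2+\theta^2(1+\|\nabla\Gamma\|)^4\Big)dt\le C\delta^{2s}+o(1).
\]
For the first term we used that $V^\near$ is supported in a set of times of measure $o(1)$. For the second we used \eqref{G2} and \eqref{Ginf}. Altogether,
\[
\int_\I\|\mathcal K-\mathcal K_0\|_{C^{m+1}(\mathcal N)}\,dt\le C\delta^s+o(1).
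\]
Apply Gronwall's lemma to the flow and its variational equations. If $\delta$ is small, the trajectories of $\mathcal K$ from $\cD$ stay in $\mathcal N$. The two evolution maps then differ by at most $C\delta^s+o(1)$ in $C^m(\cD)$.

Put $G_0=G(\cdot,-\frac1{2n})=G(\cdot,1-\frac1{2n})$. At the initial time $P+\nabla G_0=Q$. At the final time
\[
P+\nabla G_0=Q-\nabla\bar V-\nabla G^\near .
\]
By \eqref{G2} and \eqref{Gnear}, this differs from the model momentum $Q-\mathsf Z\nabla U$ by $C\delta^s+o(1)$ in $C^m$. So $\|F-\cM\|_{C^m(\cD)}\le C\delta^s+o(1)$, and we fix $\delta$ such that $C\delta^s\le\varkappa_0/2$.

Hamiltonian flows and shifts of $P$ by gradients preserve $\oint P\cdot dY$. Finally, $\theta|P|\le C\theta^{1/2}$ by \eqref{Ginf}, and $v_\parallel=1+O(\theta)$.\hfill$\blacksquare$

\section{Channeling effect for the crystal}

From now on $\delta$ is the constant of Theorem \ref{ret}. Thus $b$ and $\rho$ are comparable to $\e^{s/(s+3)}$, and $\theta$ to $\e^{3s/(s+3)}$.

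\medskip\noindent{\bf Proof of Theorem \ref{main}:}
For $u\in\cG_b$, Theorems \ref{ret} and \ref{model} give a compact $F$-invariant set $\mathcal S_u$ of measure at least $c_0$. Let $\cT_u\subset\Sigma_\e$ be the union of the orbits through $\mathcal S_u$, and let $\cT_\e=\bigcup_{u\in\cG_b}\cT_u$. Property (1) follows from the same two theorems.

The lift of an orbit in $\cT_u$ has the asymptotic direction $\hat u$. Distinct primitive vectors have distinct directions, so the sets $\cT_u$ are pairwise disjoint.

By Theorem \ref{good}(2), the tube of radius $\eta b$ around $\R u$, taken modulo $\Z u$, embeds in $\R^3/\cL$. In the coordinates of Section 4,
\[
d\lambda_\e=v_\parallel^{-1}|u|\rho^2\theta^2\,dt\,dY\,dP,\qquad|u|\rho^2\theta^2=\rho^4/|u|\ge\tfrac12\delta^4\tau^{-3}.
\]
The flow preserves $dY\,dP$, so every slice $\{t=\mathrm{const}\}$ of $\cT_u$ has measure at least $c_0$. As $\varphi$ is uniformly continuous and $v_\parallel\to1$,
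\[
\int_{\cT_u}\varphi\,d\lambda_\e\ge\tfrac12c_0\delta^4\tau^{-3}\Big(\int_0^1\varphi(tu,\hat u)\,dt-o(1)\Big).
\]
By Theorem \ref{good}(2), $\int_0^1e^{2\pi it\,k\cdot u}dt=0$ for $0<|k|<\eta/b$. Approximating $\varphi$ by trigonometric polynomials in $x$, we obtain uniformly in $u$
\[
\int_0^1\varphi(tu,\hat u)\,dt=\bar\varphi(\hat u)+o(1),\qquad\bar\varphi(\omega)=\int\varphi(x,\omega)\,dx .
\]
There are $O(\tau^3)$ vectors in $\cG_b$, so the errors sum to $o(1)$. Apply Theorem \ref{good}(1) to the open sets $\{a:1<|a|<2,\ \bar\varphi(\hat a)>y\}$ and integrate in $y$. By Fatou's lemma,
\[
\liminf_{\e\to0}\tau^{-3}\sum_{u\in\cG_b}\bar\varphi(\hat u)\ge\tfrac73c_1\int_{\Sp}\bar\varphi\,d\omega .
\]
This proves \eqref{lower} with $c_*=c_0c_1\delta^4$.\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Corollary \ref{knauf}:}
Dividing $\mathcal V$ and $E$ by $Z_0$, we may assume $Z_0=1$. Then Assumption A holds, with (b), for $V_\e=\e\mathcal V$ and $\e=1/2E$. The whole shell has the mass $4\pi\int(1-2\e\mathcal V)_+^{1/2}dx\to4\pi$, while $\liminf\lambda_\e(\cT_\e)\ge4\pi c_*$. In the original time unit, the velocity on $\cT_u$ is $\sqrt{2E}(\hat u+o(1))$ at all times. This gives the lower bound on the displacement, so the mean square displacement grows like $t^2$. The $\cT_u$ are disjoint invariant sets of positive measure, so the flow is not ergodic.\hfill$\blacksquare$

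\medskip\noindent{\bf Proof of Theorem \ref{kin}:}
Let $0\le\varphi\in C_c(\R^3\times\Sp)$, and put $H(y,\omega)=f_0(y,\omega)\varphi(y+t\omega,\omega)$. On the lift of $\cT_\e$, Theorem \ref{main}(1) gives, uniformly,
\[
x(R_\e t)/R_\e=x(0)/R_\e+t\omega(0)+o(1),\qquad\omega(R_\e t)=\omega(0)+o(1).
\]
Keep only these orbits and use periodicity. We find
\[
\int\varphi\,df_\e(t)\ge\int_{\cT_\e}R_\e^{-3}\sum_{p\in\cL}H\Big(\frac{x+p}{R_\e},\omega\Big)\,d\lambda_\e-o(1).
\]
The Riemann sum converges uniformly to $\int H(y,\omega)\,dy$. So \eqref{lower} gives \eqref{stream}, and in particular
\[
\liminf_{t\to\infty}t^{-2}\int|x|^2\,df(t)\ge c_*\iint f_0>0 .
\]
On the other hand, the coordinates of $\omega$ are eigenfunctions of the right side of \eqref{BL}, with eigenvalue $-\lambda_1$. The associated process therefore satisfies $\mathbb E[\omega_t\cdot\omega_{t'}]=e^{-\lambda_1|t-t'|}$, whence $\mathbb E|x_t-x_0|^2\le2t/\lambda_1$. The two bounds are incompatible for large $t$.\hfill$\blacksquare$

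\section{Appendix}

We prove here the normal form used in Section 2. It is applied in polar coordinates, where $dY\wedge dP=d\varphi_0\wedge dL+dr\wedge dp_r$, with $z=(r,p_r)$.

\begin{prop}\label{nf}
Let $(\varphi_0,L,z)\mapsto(\varphi_0+\gamma_0(L,z),L,F_L(z))$ be an analytic map preserving $d\varphi_0\wedge dL+dz_1\wedge dz_2$. Assume that $F_{L_0}$ has an elliptic fixed point whose multipliers are not roots of unity of order at most four. Then near this point there are analytic coordinates $(\varphi,L,\zeta)$, with $\zeta=\sqrt{2I}e^{i\vartheta}$, such that:
\begin{enumerate}
\item $z$ and $\varphi-\varphi_0$ depend only on $(L,\zeta)$;
\item the symplectic form is $d\varphi\wedge dL+d\vartheta\wedge dI$;
\item the map has the form \eqref{NF}, with $\mathfrak h=h_0(L)+h_1(L)I+\frac12h_2(L)I^2$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof:} Birkhoff's normal form \cite[\S23]{SM} gives area-preserving coordinates $\zeta$, analytic in $L$, in which
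\[
F_L(\zeta)=\zeta e^{i(h_1(L)+h_2(L)I)}+O(|\zeta|^4).
\]
On the space of $(L,\zeta)$, the form $dz_1\wedge dz_2-d\vartheta\wedge dI$ is closed and vanishes on each level of $L$. So it equals $d\varsigma\wedge dL$ for some function $\varsigma(L,\zeta)$, and we put $\varphi=\varphi_0+\varsigma$. This gives (1) and (2).

The map now sends $\varphi$ to $\varphi+\gamma_1(L,\zeta)$. Choose $h_0$ with $h_0'(L)=\gamma_1(L,0)$. Preservation of the symplectic form expresses $\nabla_\zeta\gamma_1$ as a bilinear function of $\partial_LF_L$ and $\nabla_\zeta F_L$. The same identity holds for the time-one map of $\mathfrak h$, with $\partial_L\mathfrak h$ in place of $\gamma_1$. The $\zeta$-components of the two maps vanish at $\zeta=0$ and differ by $O(|\zeta|^4)$. Hence $\nabla_\zeta(\gamma_1-\partial_L\mathfrak h)=O(|\zeta|^4)$, and $\gamma_1=\partial_L\mathfrak h+O(|\zeta|^5)$.\hfill$\blacksquare$

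\end{document}
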